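\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\I}{\mathbf{1}}

\begin{document}

\title[Composition operators on noncommutative Orlicz spaces]{Composition Operators between Arbitrary Noncommutative Orlicz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 47B33 (Primary); 46E30 (Secondary)}

\begin{abstract}
We characterise the Jordan $*$-morphisms of semifinite von Neumann algebras which induce composition operators between two given noncommutative Orlicz spaces. No condition is imposed on the Orlicz functions, the algebras or the morphism. The norm of the operator is compared with an explicit quantity $\rho$ computed from a Radon-Nikodym derivative. It equals $\rho$ if the domain algebra has no minimal projections. In general it lies between $\frac34\rho$ and $\rho$, and the constant $\frac34$ is best possible. The upper estimate is also proved for all normal positive contractions.
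\end{abstract}

\maketitle

\section{Introduction}

This article deals with the question of when a Jordan $*$-morphism $J:\M_1\to\M_2$ of semifinite von Neumann algebras induces a bounded map $C_J:L^{\varphi_1}(\tM_1)\to L^{\varphi_2}(\tM_2)$. Labuschagne and Majewski \cite[Theorem 6.1]{LM} treated the case where $\varphi_1=\psi\circ\varphi_2$ for a third Orlicz function $\psi$, the morphism $J$ is normal, and $\tau_2\circ J$ is semifinite and $\epsilon$-$\delta$ absolutely continuous with respect to $\tau_1$. They proved that $C_J$ is bounded if $f_J=\frac{d\tau_2\circ J}{d\tau_1}$ belongs to $L^{\psi^*}(\tM_1)$, with an upper estimate for its norm on self-adjoint elements. They obtained the converse when $\varphi_2$ satisfies $\Delta_2$ globally. This last condition excludes $\cosh-1$, the function on which their statistical models are built.

We give a necessary and sufficient condition which requires none of these hypotheses, and we determine the norm either exactly or up to a sharp constant. For example, if $J$ is normal and $\M_1$ has no minimal projections, then for any two Orlicz functions
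$$\|C_J\|=\inf\Big\{K>0:\ \inf_{\lambda>0}\lambda\big(1+\tau_1(\Theta_K(f_J/\lambda))\big)\le1\Big\},$$
where $\Theta_K(s)=\sup_t\,(s\varphi_2(t/K)-\varphi_1(t))$. In the presence of minimal projections the range of $t$ has to be restricted, and the formula is then accurate to within the factor $\frac43$.

For commutative algebras, boundedness of $C_J$ amounts to an inclusion between Musielak-Orlicz spaces. Such inclusions were characterised by Ishii \cite{Ish} for non-atomic measures and by Shragin \cite{Shr} for sequence spaces (see \cite[\S8]{Mus}), and classical composition operators were studied in \cite{CHKM} and \cite{CCEHK}. Our boundedness criterion is of the Ishii-Shragin type, and for classical composition operators we claim no novelty for its qualitative content. As far as we know, the norm formula and the constant $\frac34$ are new even in that setting.

Section 2 fixes notation, and section 3 introduces the quantity $\rho$. In section 4 we show that $\rho$ majorises the norm of every normal positive contraction. Section 5 contains the main result, Theorem \ref{main}, which gives the reverse estimate for normal Jordan morphisms. Normality is removed in section 6. In section 7 we recover the estimate of \cite{LM}, show that the criterion given there does fail without $\Delta_2$, and work out the case of $\cosh-1$.

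\section{Preliminaries}

We refer to \cite{Tak} for von Neumann algebras and to \cite{FK} for measurable operators. Throughout, $\M_1$ and $\M_2$ are semifinite von Neumann algebras with fns traces $\tau_1$ and $\tau_2$. For such a pair $(\M,\tau)$ we write $\I$ for the identity, $\tM$ for the algebra of $\tau$-measurable operators, and $\mu_t(x)$ for the generalised singular values of $x$. We use the convention $0\cdot\infty=0$.

An \emph{Orlicz function} is a convex, left continuous function $\varphi:[0,\infty)\to[0,\infty]$ with $\varphi(0)=0$, which on $(0,\infty)$ is neither identically $0$ nor identically $\infty$. We put $\varphi(\infty)=\infty$ and
$$a_\varphi=\sup\{t:\varphi(t)=0\},\qquad b_\varphi=\sup\{t:\varphi(t)<\infty\},\qquad \varphi^*(s)=\sup_{t\ge0}(st-\varphi(t)).$$
The function $\varphi$ is non-decreasing, and $\varphi(Lt)\ge L\varphi(t)$ for $L\ge1$. It satisfies $\Delta_2$ if $\varphi(2t)\le C\varphi(t)$ for some $C$ and all $t$.

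If $\nu$ is a normal weight, $x$ a positive operator and $g$ a Borel function with values in $[0,\infty]$, then $\nu(g(x))$ denotes the integral of $g$ against the measure $E\mapsto\nu(\chi_E(x))$. For $x\in\tM$ put
$$I_\varphi(x)=\tau(\varphi(|x|))=\int_0^\infty\varphi(\mu_t(x))\,dt,\qquad \|x\|_\varphi=\inf\{K>0:I_\varphi(x/K)\le1\}.$$
The Orlicz space $L^\varphi(\tM)$ consists of those $x$ for which $\|x\|_\varphi<\infty$ (see \cite[\S2]{LM}). We have $I_\varphi(x)=I_\varphi(x^*)$, and by left continuity $\|x\|_\varphi\le K$ if and only if $I_\varphi(x/K)\le1$. If $\|x\|_\varphi\le1$, then $\|x\|_\infty\le b_\varphi$. If $x_n\to x$ in measure, then $\mu_t(x)\le\liminf\mu_t(x_n)$ by \cite[Lemma 3.4]{FK}, and therefore
\begin{equation}\label{fatou}
\|x\|_\varphi\le\liminf_n\|x_n\|_\varphi .
\end{equation}

By \cite[Theorem 1.12]{Haa}, every normal weight $\nu$ on $\M_1$, semifinite or not, has the form $\tau_1(f\,\cdot)$ for a unique $f$ in the extended positive part of $\M_1$. Such an $f$ has a spectral measure $E\mapsto\chi_E(f)\in\M_1$ on $[0,\infty]$, and for each projection $e\in\M_1$
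\begin{equation}\label{density}
\nu(e)=\int_{[0,\infty]}s\,d\sigma_e(s),\qquad\text{where }\ \sigma_e(E)=\tau_1(e\chi_E(f)e).
\end{equation}
If $T:\M_1\to\M_2$ is normal and positive, the element $f_T$ corresponding to $\tau_2\circ T$ will be called the \emph{density} of $T$.

A Jordan $*$-morphism $J$ is a positive contraction. It maps orthogonal projections to orthogonal projections, and satisfies $J(uxu)=J(u)J(x)J(u)$.

\begin{lemma}\label{central}
If $J:\M_1\to\M_2$ is a normal Jordan $*$-morphism, the spectral projections of $f_J$ are central.
\end{lemma}

\begin{proof}
Let $u\in\M_1$ be a self-adjoint unitary. Then $J(u)^2=J(\I)$, so $\tau_2(J(uxu))=\tau_2(J(x))$ for $x\ge0$. By uniqueness of the density, $uf_Ju=f_J$. On taking $u=2e-\I$ we see that the spectral projections of $f_J$ commute with every projection $e$.
\end{proof}

Finally we write $\I=\sum_{i\in\Lambda}z_i$, where $0\in\Lambda$ and the $z_i$ are orthogonal central projections of $\M_1$ such that $z_0\M_1$ has no minimal projections and $z_i\M_1$ is a type I factor for $i\ne0$. We put $m_0=0$, and for $i\neq0$ we let $m_i$ be the trace of a minimal projection of $z_i\M_1$.

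\section{Composition operators and the gauge of a density}

From now on $\varphi_1$ and $\varphi_2$ are arbitrary Orlicz functions. For a linear map $T:\M_1\to\M_2$ put
$$N(T)=\sup\{\|Tx\|_{\varphi_2}:x\in\M_1,\ \|x\|_{\varphi_1}\le1\}\in[0,\infty].$$
We say that a Jordan $*$-morphism $J$ \emph{induces a composition operator} if $N(J)<\infty$. To compare this with the definition in \cite{LM}, we recall from \cite[Proposition 4.7(i)]{L1} (see \cite[Proposition 4.1]{LM}) that $J$ extends to a Jordan $*$-morphism $\tM_1\to\tM_2$, continuous in measure, if and only if $\tau_2(J(e))\to0$ as $\tau_1(e)\to0$ for projections $e$. This is the $\epsilon$-$\delta$ condition. It turns out to be automatic whenever an extension is needed.

\begin{proposition}\label{ext}
Let $J$ be a Jordan $*$-morphism with $N(J)<\infty$. If $b_{\varphi_1}<\infty$, then $L^{\varphi_1}(\tM_1)\subset\M_1$. If $b_{\varphi_1}=\infty$, then $J$ satisfies the $\epsilon$-$\delta$ condition. In either case $J$, or its continuous extension, restricts to a map $C_J:L^{\varphi_1}(\tM_1)\to L^{\varphi_2}(\tM_2)$ of norm $N(J)$.
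\end{proposition}

\begin{proof}
Only the case $b_{\varphi_1}=\infty$ needs proof. Let $K>N(J)$ and $t>0$. If $e$ is a projection with $\tau_1(e)\varphi_1(t)\le1$, then $\tau_2(J(e))\varphi_2(t/K)\le1$. Since $\varphi_1(t)<\infty$, and $\varphi_2(t/K)\to\infty$ as $t\to\infty$, the $\epsilon$-$\delta$ condition follows. For $x\in L^{\varphi_1}(\tM_1)$ the bounded operators $x_n=x\chi_{[0,n]}(|x|)$ converge to $x$ in measure, and $\|x_n\|_{\varphi_1}\le\|x\|_{\varphi_1}$. Now apply \eqref{fatou} to $J(x_n)$.
\end{proof}

\begin{definition}\label{gauge}
For $i\in\Lambda$ let $B_i$ be the interval
$$B_i=\{t\ge0:\varphi_1(t)<\infty,\ m_i\varphi_1(t)\le1\}.$$
For $K,\lambda>0$ and $s\in[0,\infty]$ put
$$\Theta^i_{K,\lambda}(s)=\sup_{t\in B_i}\big(s\varphi_2(t/K)-\lambda\varphi_1(t)\big)\in[0,\infty].$$
Given $f$ in the extended positive part of $\M_1$, let
$$\Gamma_f(K,\lambda)=\sum_{i\in\Lambda}\tau_1\big(z_i\Theta^i_{K,\lambda}(f)\big),\qquad D_f(K)=\inf_{\lambda>0}\big(\lambda+\Gamma_f(K,\lambda)\big).$$
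The \emph{gauge} of $f$ is $\rho(f)=\inf\{K>0:D_f(K)\le1\}$, where $\inf\emptyset=\infty$.
\end{definition}

If $\M_1$ has no minimal projections, only the index $i=0$ occurs. With $\Theta_K=\Theta^0_{K,1}$ we then have $\Gamma_f(K,\lambda)=\lambda\tau_1(\Theta_K(f/\lambda))$, so that $\rho(f)$ is the expression displayed in the introduction.

\begin{lemma}\label{finite}
We have $D_f(LK)\le D_f(K)/L$ for $L\ge1$. Moreover $\rho(f)<\infty$ if and only if $\Gamma_f(K,1)<\infty$ for some $K>0$.
\end{lemma}

\begin{proof}
Convexity of $\varphi_2$ gives $\Gamma_f(LK,\lambda/L)\le\Gamma_f(K,\lambda)/L$, and hence the first claim. If $\Gamma_f(K,1)<\infty$, then $D_f(K)<\infty$, so $D_f(LK)\le1$ for large $L$. If $D_f(K)\le1$, then $\Gamma_f(K,\lambda)<\infty$ for some $\lambda<2$, and $\Gamma_f(2K,1)\le\Gamma_f(2K,\lambda/2)<\infty$.
\end{proof}

\section{Positive maps acting between different Orlicz spaces}

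In \cite[Theorem 5.1]{LM} it is shown by interpolation that a positive map with $\tau_2\circ T\le C\tau_1$ acts boundedly between Orlicz spaces with the same Orlicz function. For normal maps the next theorem allows two different functions, and a density which need be neither bounded nor central.

\begin{theorem}\label{pos}
Let $T:\M_1\to\M_2$ be a normal positive contraction with density $f$. Then
\begin{equation}\label{modular}
I_{\varphi_2}(Tx/K)\le D_f(K)\qquad\text{for all }K>0\text{ and }x\in\M_1\text{ with }\|x\|_{\varphi_1}\le1.
\end{equation}
Hence $N(T)\le\rho(f)$. If $\rho(f)<\infty$, the restriction of $T$ to $\M_1\cap L^{\varphi_1}(\tM_1)$ extends to a linear map $L^{\varphi_1}(\tM_1)\to L^{\varphi_2}(\tM_2)$ of norm $N(T)$.
\end{theorem}

We write $\nu=\tau_2\circ T$ and prove two lemmas. The first is a form of Jensen's trace inequality (compare \cite{BK}, \cite{Petz}) for elements which need not be self-adjoint. The factorisation in its proof is a known device; see \cite[\S5]{HJX}.

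\begin{lemma}\label{jensen}
For every Orlicz function $\varphi$ and every $x\in\M_1$,
$$I_\varphi(Tx)\le\tfrac12\big(\nu(\varphi(|x|))+\nu(\varphi(|x^*|))\big).$$
\end{lemma}

\begin{proof}
We begin with $\varphi(t)=t$. Let $q\in\M_2$ be a projection of finite trace. For $y\in q\M_2q$ define $h_y\in L^1(\M_1,\tau_1)$ by $\tau_1(h_y\,\cdot)=\tau_2(yT(\cdot))$. Let $h=h_q$, and let $p$ be the support of $h$. If $0\le y\le q$, then $0\le h_y\le h$, so $h_y=h^{1/2}R(y)h^{1/2}$ for a unique $R(y)\in p\M_1p$, and $0\le R(y)\le p$. Thus $R$ extends to a positive linear map on $q\M_2q$ with $R(q)=p$. It is contractive by the Russo-Dye theorem, and
\begin{equation}\label{pair}
\tau_2(yT(x))=\tau_1\big(R(y)h^{1/2}xh^{1/2}\big)\qquad(y\in q\M_2q,\ x\in\M_1).
\end{equation}
For positive $x\in\M_1$ we have $\tau_1(h^{1/2}xh^{1/2})=\tau_2(qT(x)q)\le\nu(x)$, and by monotone convergence the inequality between the outer terms holds for all positive $x\in\tM_1$. If $x=u|x|$ is the polar decomposition of any $x\in\tM_1$, it follows that
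\begin{equation}\label{cs}
\|h^{1/2}xh^{1/2}\|_1\le\big\|h^{1/2}u|x|^{1/2}\big\|_2\,\big\||x|^{1/2}h^{1/2}\big\|_2\le\tfrac12\big(\nu(|x^*|)+\nu(|x|)\big).
\end{equation}
Now let $x\in\M_1$, let $Tx=w|Tx|$ be the polar decomposition, and let $e\in\M_2$ be a projection of finite trace. The contraction $y=ew^*$ lies in $q\M_2q$ for some $q$ as above, and $\tau_2(yTx)=\tau_2(e|Tx|)$. Using \eqref{pair} and \eqref{cs}, and letting $e$ increase to $\I$, we obtain
\begin{equation}\label{l1}
\|Tx\|_1\le\tfrac12\big(\nu(|x|)+\nu(|x^*|)\big).
\end{equation}

Next let $\varphi(t)=(t-s)_+$ with $s\ge0$, and put $x'=u\varphi(|x|)$. Then $\|T(x-x')\|_\infty\le s$, so $\mu_t(Tx)\le s+\mu_t(Tx')$ and $I_\varphi(Tx)\le\|Tx'\|_1$. Since $|x'|=\varphi(|x|)$ and $|x'^*|=\varphi(|x^*|)$, the claim follows from \eqref{l1}.

An arbitrary Orlicz function is convex and lower semicontinuous, and so is the supremum of a sequence of affine functions. It is therefore an increasing limit of finite sums $\sum_k\gamma_k(t-s_k)_+$ with $\gamma_k,s_k\ge0$. Monotone convergence completes the proof.
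\end{proof}

\begin{lemma}\label{young}
If $x\in\tM_1$ is positive and $I_{\varphi_1}(x)\le1$, then $\nu(\varphi_2(x/K))\le D_f(K)$.
\end{lemma}

\begin{proof}
Approximate $x$ from below by step functions of $x$. By left continuity of $\varphi_2$ we may thus assume that $x=\sum_jt_je_j$ is a finite sum, the $e_j$ being projections with sum $\I$. If $z_ie_j\ne0$, then $\tau_1(z_ie_j)$ is positive and at least $m_i$, while $\varphi_1(t_j)\tau_1(z_ie_j)\le1$. So $t_j\in B_i$, and for every $\lambda>0$
$$s\varphi_2(t_j/K)\le\lambda\varphi_1(t_j)+\Theta^i_{K,\lambda}(s)\qquad(0\le s\le\infty).$$
Integrate this against the measure $\sigma_{z_ie_j}$ of \eqref{density}, and sum over $i$ and $j$. Since $\sum_j\sigma_{z_ie_j}=\sigma_{z_i}$, the result is
$$\nu(\varphi_2(x/K))\le\lambda I_{\varphi_1}(x)+\Gamma_f(K,\lambda)\le\lambda+\Gamma_f(K,\lambda).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
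Lemma \ref{jensen}, followed by Lemma \ref{young} for $|x|$ and $|x^*|$, gives \eqref{modular}. Hence $N(T)\le\rho(f)$.

An extension is needed only if $b_{\varphi_1}=\infty$. Let $x\in L^{\varphi_1}(\tM_1)$ and $x_n=x\chi_{[0,n]}(|x|)$. As $\rho(f)<\infty$, Lemma \ref{young} shows that $\nu(\varphi_2(|x|/K))$ and $\nu(\varphi_2(|x^*|/K))$ are finite for some $K$. For large $t$ the function $\varphi_2(t/K)$ dominates a positive multiple of $t$. So $\nu(|x-x_n|)$ and $\nu(|x^*-x_n^*|)$ tend to $0$. By \eqref{l1} there is an element $\widetilde Tx\in L^1(\M_2,\tau_2)+\M_2$ with $\|\widetilde Tx-Tx_n\|_1\to0$. By \eqref{cs}, formula \eqref{pair} remains valid with $\widetilde Tx$ in place of $T(x)$. These pairings determine $\widetilde Tx$, so $\widetilde T$ is linear. Finally $\|\widetilde Tx\|_{\varphi_2}\le N(T)\|x\|_{\varphi_1}$ by \eqref{fatou}.
\end{proof}

No converse is possible for general positive maps. The map $x\mapsto(\int x)\I$ on $L^\infty[0,1]$ has norm $1$ from $L^1$ to $L^2$, although the gauge of its density is infinite.

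\section{Characterising the normal Jordan $*$-morphisms which induce composition operators}

For Jordan morphisms the estimate of the previous section can be reversed. In the theorem below, the weight $\tau_2\circ J$ is not assumed to be semifinite or $\epsilon$-$\delta$ absolutely continuous.

\begin{theorem}\label{main}
Let $\varphi_1,\varphi_2$ be arbitrary Orlicz functions, and let $J:\M_1\to\M_2$ be a normal Jordan $*$-morphism. The following are equivalent:
\begin{enumerate}
\item $\sum_{i\in\Lambda}\tau_1\big(z_i\Theta^i_{K,1}(f_J)\big)<\infty$ for some $K>0$;
\item $J$ induces a composition operator $C_J:L^{\varphi_1}(\tM_1)\to L^{\varphi_2}(\tM_2)$.
\end{enumerate}
When these conditions hold,
$$\tfrac34\,\rho(f_J)\le\|C_J\|\le\rho(f_J).$$
If $\M_1$ has no minimal projections, then $\|C_J\|=\rho(f_J)$. In general $\frac34$ cannot be replaced by a larger constant, even for $\M_1=\M_2=\mathbb{C}^2$.
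\end{theorem}

We shall regard the computation of $\|C_J\|$ as a maximisation problem with a single constraint, and $\lambda$ as its Lagrange multiplier. The problem is not concave, so there may be a duality gap. We use the familiar idea of confining that gap to one coordinate (compare \cite{AE}). The loss in that coordinate is measured by the following inequality.

\begin{lemma}\label{convex}
Let $g:[0,\frac43]\to[0,\infty)$ be convex with $g(0)=0$. Then
$$r\,g(1)\le g(r)+\tfrac13\,g(\tfrac43)\qquad(0\le r\le\tfrac43).$$
\end{lemma}

\begin{proof}
If $r\ge1$, then already $rg(1)\le g(r)$. If $r<1$, convexity on $[r,\frac43]$ gives
$$r\,g(1)\le\frac{r}{4-3r}\,g(r)+\frac{3r(1-r)}{4-3r}\,g(\tfrac43).$$
The first coefficient is at most $1$. The second is at most $\frac13$, because $4-3r-9r(1-r)=(3r-2)^2$.
\end{proof}

Write $f=f_J$ and $\nu=\tau_2\circ J$. Put $\kappa=1$ if $\M_1$ has no minimal projections, and $\kappa=\frac43$ otherwise. Choose an orthogonal family of projections of finite trace with sum $\I$, and a maximal abelian $*$-subalgebra $\A\subset\M_1$ containing it. Then $\tau_1$ is semifinite on $\A$. The algebra $\A$ contains the centre, and so by Lemma \ref{central} it contains the spectral projections of $f$. If $e$ is minimal in $\A$, then $e\M_1e$ commutes with $\A$, so $e$ is minimal in $\M_1$. Consequently $z_0\A$ is non-atomic, and for $i\ne0$ every projection of finite trace in $z_i\A$ is a finite sum of projections in $\A$ which are minimal in $\M_1$.

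By a \emph{cell} we mean a non-zero projection $e\in\A$ of finite trace which is either minimal or majorised by $z_0$. Let $\cS$ be the set of finite sums $x=\sum_jt_je_j$, where the $e_j$ are orthogonal cells and $t_j\in B_i$ whenever $e_j\le z_i$. Any two elements of $\cS$ can be written over a common family of cells. Fix $K>0$, and for positive $x$ put
$$c(x)=\tau_1(\varphi_1(x)),\qquad v(x)=\nu(\varphi_2(x/K)).$$
Both functions are additive on orthogonal sums, and $c$ is finite on $\cS$. The next two lemmas concern a constant $\Sigma\ge0$ for which
\begin{equation}\label{H}
\kappa\Sigma+v(\kappa x)\le1\qquad\text{for all }x\in\cS\text{ with }c(x)\le1.
\end{equation}
In this section we only need $\Sigma=0$. The general case will be used in section 6.

\begin{lemma}\label{round}
Assume \eqref{H}. Then $v$ is finite on $\cS$, and for $x,y\in\cS$ and $0\le\theta\le1$,
$$(1-\theta)c(x)+\theta c(y)\le1\quad\Longrightarrow\quad\Sigma+(1-\theta)v(x)+\theta v(y)\le1.$$
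\end{lemma}

\begin{proof}
By \eqref{H}, $\Sigma+v(w)\le1$ whenever $w\in\cS$ and $c(w)\le1$. On subdividing the cells under $z_0$, any element of $\cS$ becomes a finite orthogonal sum of such elements $w$. So $v$ is finite on $\cS$.

Write $x=\sum_{j=1}^ns_je_j$ and $y=\sum_{j=1}^nt_je_j$. For $\xi\in[0,1]^n$ put
$$C(\xi)=\sum_j\big((1-\xi_j)c(s_je_j)+\xi_jc(t_je_j)\big),$$
and define $V(\xi)$ in the same way with $v$ in place of $c$. The polytope $\{\xi\in[0,1]^n:C(\xi)\le1\}$ contains $(\theta,\dots,\theta)$, and $V$ is affine. It is therefore enough to prove that $\Sigma+V\le1$ at each vertex. At a vertex at most one coordinate lies in $(0,1)$, since two such coordinates could be varied in both directions without changing $C$. Thus at a vertex
\begin{align*}
C&=c(w)+(1-\beta)c(se)+\beta c(te)\le1,\\
V&=v(w)+(1-\beta)v(se)+\beta v(te),
\end{align*}
where $w\in\cS$, $e$ is a cell orthogonal to $w$, $0\le s\le t$, $te\in\cS$ and $0\le\beta\le1$. If $v(te)=0$, then $V=v(w)$ and we are done. So assume that $v(te)>0$. Then $t>0$ and $0<\nu(e)<\infty$.

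Suppose first that $e\le z_0$. On $e\A$ both $\tau_1$ and $\nu$ are finite non-atomic measures. By Lyapunov's convexity theorem there is a projection $e'\in e\A$ with $\tau_1(e')=\beta\tau_1(e)$ and $\nu(e')=\beta\nu(e)$. The element $w'=w+s(e-e')+te'$ of $\cS$ has $c(w')=C\le1$ and $v(w')=V$. Hence $\Sigma+V\le1$.

Suppose now that $e$ is minimal, so that $\kappa=\frac43$. Put
$$\bar t=(1-\beta)s+\beta t,\qquad r=\frac{4\bar t}{3t},\qquad g(u)=v(ute).$$
The definition of $B_i$ ensures that $c(te)\le1$, so $g(\frac43)\le1$ by \eqref{H}. Next, $w+\bar te\in\cS$, and $c(w+\bar te)\le C\le1$ by convexity of $\varphi_1$. A second application of \eqref{H} gives
$$\tfrac43\big(\Sigma+v(w)\big)+g(r)\le\tfrac43\Sigma+v\big(\tfrac43(w+\bar te)\big)\le1.$$
Since $v(se)\le\frac stg(1)$, we have $V\le v(w)+\frac34rg(1)$. Lemma \ref{convex} now yields
$$\Sigma+V\le\tfrac34\Big(\tfrac43\big(\Sigma+v(w)\big)+g(r)+\tfrac13g(\tfrac43)\Big)\le\tfrac34\big(1+\tfrac13\big)=1.\qedhere$$
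\end{proof}

\begin{lemma}\label{dual}
Assume \eqref{H}. Then $\Sigma+D_f(K)\le1$.
\end{lemma}

\begin{proof}
We first show that for $\lambda>0$
\begin{equation}\label{sup}
\Gamma_f(K,\lambda)\le\sup_{x\in\cS}\big(v(x)-\lambda c(x)\big).
\end{equation}
Fix $i\in\Lambda$ and a finite set $F\subset B_i$ containing $0$, and let
$$\Theta_F(s)=\max_{t\in F}\big(s\varphi_2(t/K)-\lambda\varphi_1(t)\big).$$
Partition $[0,\infty]$ into Borel sets $E_t$, $t\in F$, so that on $E_t$ the maximum is attained at $t$. If $p\in z_i\A$ is a projection of finite trace, then $x=\sum_{t\in F}t\,p\chi_{E_t}(f)$ belongs to $\cS$, and by \eqref{density}
$$v(x)-\lambda c(x)=\tau_1(p\,\Theta_F(f)).$$
As $F$ increases to the set of rational points of $B_i$, left continuity of $\varphi_2$ shows that $\Theta_F$ increases to $\Theta^i_{K,\lambda}$. The supremum of the right hand side over $p$ and $F$ is therefore $\tau_1(z_i\Theta^i_{K,\lambda}(f))$. Adding such elements $x$ for finitely many $i$ proves \eqref{sup}.

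Now put $U=\Sigma+v$. Let $x,y\in\cS$ with $c(x)<1<c(y)$. Lemma \ref{round}, with $\theta$ chosen so that $(1-\theta)c(x)+\theta c(y)=1$, shows that
$$\frac{U(y)-1}{c(y)-1}\le\frac{1-U(x)}{1-c(x)}.$$
The quotients on the right are non-negative, and $x=0$ is admissible. So there is a number $\lambda_0\in[0,\infty)$ lying above all the quotients on the left and below all those on the right. Since also $U(x)\le1$ when $c(x)=1$, we obtain
$$U(x)-1\le\lambda_0(c(x)-1)\qquad\text{for all }x\in\cS.$$
By \eqref{sup}, $\Sigma+\Gamma_f(K,\lambda)\le1-\lambda_0$ for every $\lambda>\lambda_0$. It remains to let $\lambda$ decrease to $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{pos} gives $N(J)\le\rho(f)$. Conversely, suppose that $N(J)<\infty$, and let $K>\kappa N(J)$. If $x\in\cS$ and $c(x)\le1$, then $\|J(x)\|_{\varphi_2}\le K/\kappa$. As $J$ preserves orthogonality of projections,
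$$v(\kappa x)=I_{\varphi_2}(\kappa J(x)/K)\le1.$$
So \eqref{H} holds with $\Sigma=0$, and Lemma \ref{dual} shows that $\rho(f)\le K$. Thus
$$N(J)\le\rho(f)\le\kappa N(J).$$
In view of Proposition \ref{ext} and Lemma \ref{finite}, this proves everything except the optimality of $\frac34$.

For this, let $M\ge1$ and let $J$ be the identity on $\mathbb{C}^2$. Give the two atoms the weights $(\frac12,M)$ for $\tau_1$, and $(\frac34,\frac{3M}2)$ for $\tau_2$. Put
\begin{equation}\label{example}
\varphi_1(t)=\begin{cases}t&\text{if }t\le1,\\ \infty&\text{if }t>1,\end{cases}\qquad\qquad\varphi_2(t)=\Big(t-\frac2{3M}\Big)_+.
\end{equation}
Let $\|x\|_{\varphi_1}\le1$, and write $|x|=(\alpha,\beta/M)$. Then $\alpha\le1$ and $\frac\alpha2+\beta\le1$, so
$$I_{\varphi_2}(\tfrac43x)\le\alpha+(2\beta-1)_+\le1.$$
Hence $\|C_J\|\le\frac34$. To estimate $\Gamma_f$ from below, take $t=1$ at the first atom. At the second atom take the average of the values given by $t=0$ and $t=1/M$. For all $K,\lambda>0$ this yields
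\begin{align*}
\lambda+\Gamma_f(K,\lambda)&\ge\lambda+\Big(\frac34\Big(\frac1K-\frac2{3M}\Big)-\frac\lambda2\Big)+\frac12\Big(\frac32\Big(\frac1K-\frac23\Big)-\lambda\Big)\\
&=\frac3{2K}-\frac12-\frac1{2M}.
\end{align*}
Therefore $\rho(f)\ge(1+\frac1{3M})^{-1}$, and $\|C_J\|/\rho(f)\le\frac34(1+\frac1{3M})$. Now let $M\to\infty$.
\end{proof}

\begin{remark}
When there are minimal projections, the theorem does not give the exact norm. There is a combinatorial obstacle to a comparably simple exact formula. Let $J$ be the identity on $\mathbb{C}^n$, with the same weights $m_1,\dots,m_n$ for both traces. Take $\varphi_1$ as in \eqref{example} and $\varphi_2(t)=t^2$. Then
$$\|C_J\|^2=\max\Big\{\sum_jm_jt_j^2:0\le t_j\le1,\ \sum_jm_jt_j\le1\Big\}.$$
This equals $1$ precisely when some subfamily of the $m_j$ has sum $1$. So even for this one pair of Orlicz functions, deciding whether $\|C_J\|=1$ contains the subset sum problem, which is NP-complete \cite{Karp}.
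\end{remark}

\section{Morphisms which are not normal}

We now let $J:\M_1\to\M_2$ be an arbitrary Jordan $*$-morphism. We shall see that its singular part contributes two explicit terms, which depend on $\varphi_1$ only through $a_{\varphi_1}$ and $b_{\varphi_1}$.

Let $\bar J:\M_1^{**}\to\M_2$ be the normal extension of $J$, which is again a Jordan $*$-morphism. Let $P\in\M_1^{**}$ be the central projection which splits $\M_1^*$ into its normal and singular parts \cite[Theorem III.2.14]{Tak}. Let $Q$ be the supremum in $\M_1^{**}$ of the directed family of projections of finite trace in $\M_1$. It is invariant under the unitaries of $\M_1$ and hence central, and $P\le Q$ by semifiniteness. Put
$$J_{\rm n}(x)=\bar J(Px),\qquad J_0(x)=\bar J((Q-P)x),\qquad J_\infty(x)=\bar J((\I-Q)x).$$
These are Jordan $*$-morphisms with sum $J$, and their ranges lie in mutually orthogonal corners of $\M_2$. The first is normal. The second is singular, and $J_0(e)\uparrow J_0(\I)$ as $e$ runs through the projections of finite trace. The third vanishes on all operators whose support has finite trace. Let $f$ be the density of $J_{\rm n}$, and define
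\begin{align*}
\Sigma(K)&=\tau_2(J_0(\I))\,\varphi_2(b_{\varphi_1}/K)+\tau_2(J_\infty(\I))\,\varphi_2(a_{\varphi_1}/K),\\
\rho_J&=\inf\{K>0:\Sigma(K)+D_f(K)\le1\}.
\end{align*}

\begin{theorem}\label{general}
An arbitrary Jordan $*$-morphism $J:\M_1\to\M_2$ induces a composition operator from $L^{\varphi_1}(\tM_1)$ to $L^{\varphi_2}(\tM_2)$ if and only if $\Sigma(K)+\Gamma_f(K,1)<\infty$ for some $K>0$. In that case $\frac34\rho_J\le\|C_J\|\le\rho_J$, and $\|C_J\|=\rho_J$ if $\M_1$ has no minimal projections.
\end{theorem}

\begin{proof}
Since $\Sigma(LK)\le\Sigma(K)/L$ for $L\ge1$, the proof of Lemma \ref{finite} shows that the stated condition is equivalent to $\rho_J<\infty$. It remains to prove that $N(J)\le\rho_J\le\kappa N(J)$.

Let $x\in\M_1$ with $\|x\|_{\varphi_1}\le1$. Then $\|J_0(x)\|_\infty\le\|x\|_\infty\le b_{\varphi_1}$. For $s>a_{\varphi_1}$ the projection $\chi_{(s,\infty)}(|x|)$ has finite trace, so $\|J_\infty(x)\|_\infty\le s$. Thus $\|J_\infty(x)\|_\infty\le a_{\varphi_1}$. Since $I_{\varphi_2}$ is additive over orthogonal corners, \eqref{modular} applied to $J_{\rm n}$ gives
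$$I_{\varphi_2}(J(x)/K)\le D_f(K)+\Sigma(K).$$
Hence $N(J)\le\rho_J$.

Conversely let $N(J)<L<\infty$, and apply the notation of section 5 to $J_{\rm n}$, so that $\nu=\tau_2\circ J_{\rm n}$. We claim that
\begin{equation}\label{claim}
\Sigma(L)+\nu(\varphi_2(x/L))\le1\qquad\text{for all }x\in\cS\text{ with }c(x)\le1.
\end{equation}
Granting this, \eqref{H} holds with $K=\kappa L$ and $\Sigma=\Sigma(K)$. Lemma \ref{dual} then gives $\rho_J\le\kappa L$, which completes the proof.

To prove \eqref{claim}, write $x=\sum_jt_je_j$. Fix $0<\eta<1$, $0<t<b_{\varphi_1}$, and a projection $q\le J_0(\I)$ of finite trace. The positive functional $\omega=\tau_2(qJ_0(\cdot)q)$ is singular. Given $k\ge1$, choose a projection $e\in\M_1$ of finite trace with $\omega(e)>\tau_2(q)-1/k$. By \cite[Theorem III.3.8]{Tak}, every non-zero projection majorises a non-zero projection annihilated by $\omega$. So $e$ is an orthogonal sum of such projections. Removing finitely many of them leaves a projection $e'$ with $\tau_1(e')<1/k$ and $\omega(e')=\omega(e)$. Let $G$ be the finite group of self-adjoint unitaries in the algebra generated by $\I$ and the $e_j$, and put $r_k=\bigvee_{u\in G}ue'u$. Then $r_k$ commutes with each $e_j$, and
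$$\tau_1(r_k)\le|G|/k,\qquad\tau_2(J_0(r_k))\ge\omega(r_k)>\tau_2(q)-1/k.$$

Consider the positive operators with finite spectrum
$$y_k=\max(\eta x,a_{\varphi_1}\I)(\I-r_k)+tr_k.$$
As $\varphi_1(a_{\varphi_1})=0$, we have $I_{\varphi_1}(y_k)\le\eta+\varphi_1(t)\tau_1(r_k)\le1$ for large $k$. Also $J_\infty(y_k)=a_{\varphi_1}J_\infty(\I)$, because the support of $y_k-a_{\varphi_1}\I$ has finite trace. For large $k$ we therefore get
\begin{align*}
1\ge I_{\varphi_2}(J(y_k)/L)\ge{}&\sum_j\nu(e_j(\I-r_k))\,\varphi_2(\eta t_j/L)\\
&+\tau_2(J_0(r_k))\,\varphi_2(t/L)+\tau_2(J_\infty(\I))\,\varphi_2(a_{\varphi_1}/L).
\end{align*}
Now $r_k\to0$ $\sigma$-weakly, and the normal weight $\nu$ is $\sigma$-weakly lower semicontinuous. Letting $k\to\infty$, we obtain
$$1\ge\nu(\varphi_2(\eta x/L))+\tau_2(q)\varphi_2(t/L)+\tau_2(J_\infty(\I))\,\varphi_2(a_{\varphi_1}/L).$$
Finally let $\eta\uparrow1$, $t\uparrow b_{\varphi_1}$ and $q\uparrow J_0(\I)$. This gives \eqref{claim}.
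\end{proof}

\section{The role of the $\Delta_2$ condition}

We return to the setting of \cite[Theorem 6.1]{LM}, writing $\|f\|^0_{\psi^*}=\inf_{k>0}(1+I_{\psi^*}(kf))/k$. The estimate given there for self-adjoint elements turns out to hold on the whole space, and for all normal positive contractions. On the other hand, the condition $f_J\in L^{\psi^*}(\tM_1)$ ceases to be necessary once $\Delta_2$ fails.

\begin{proposition}
Let $\psi,\varphi_1,\varphi_2$ be Orlicz functions with $\varphi_1=\psi\circ\varphi_2$.
\begin{enumerate}
\item If $T$ is a normal positive contraction and $f_T\in L^{\psi^*}(\tM_1)$, then $N(T)\le\max\{1,\|f_T\|^0_{\psi^*}\}$.
\item Suppose that $0<\varphi_1<\infty$ on $(0,\infty)$ and that $\varphi_2$ fails $\Delta_2$. Then there are fns traces $\tau_1,\tau_2$ on $\ell^\infty$ for which the identity map $J$ induces a composition operator, while $f_J\notin L^{\psi^*}$.
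\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $K\ge1$ we have
$$\Theta^i_{K,\lambda}(s)\le\sup_{u\ge0}\big(su/K-\lambda\psi(u)\big)=\lambda\psi^*\big(s/(K\lambda)\big).$$
So $D_{f_T}(K)\le\|f_T\|^0_{\psi^*}/K$, and Theorem \ref{pos} applies.

(2) The function $\varphi_2$ is also finite and positive on $(0,\infty)$. Choose $t_j>0$ with $\varphi_2(2t_j)\ge4^j\varphi_2(t_j)$ for $j\ge1$. Give the $j$th atom the weight $m_j=1/\varphi_1(2t_j)$ for $\tau_1$, and $n_j=2^{-j}/\varphi_2(t_j)$ for $\tau_2$. If $\|x\|_{\varphi_1}\le1$, then $|x_j|\le2t_j$ for all $j$, so $I_{\varphi_2}(x/2)\le1$. Thus $N(J)\le2$. For any $k>0$, Young's inequality for the numbers $kn_j/m_j$ and $\varphi_2(2t_j)$ gives
$$2^jk\le kn_j\varphi_2(2t_j)\le1+m_j\psi^*(kn_j/m_j).$$
Since $f_J=(n_j/m_j)$, it follows that $I_{\psi^*}(kf_J)=\infty$.
\end{proof}

We end with the Orlicz function of the regular statistical models of \cite{LM}. For a change of probability measure, an integrability condition of the following kind is known from the theory of exponential models \cite{SST}.

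\begin{corollary}
Suppose that $\M_1$ has no minimal projections. A normal Jordan $*$-morphism $J$ induces a composition operator from $L^{\cosh-1}(\tM_1)$ to $L^{\cosh-1}(\tM_2)$ if and only if
$$\tau_1\big(f_J^{\,p}\,\chi_{(d,\infty]}(f_J)\big)<\infty\qquad\text{for some }p>1\text{ and }d>0.$$
\end{corollary}

\begin{proof}
Let $K>1$. By convexity, $\Theta_K(s)=0$ for $s\le K$. For $s\ge K$ put
$$H(s)=\sup_{t\ge0}\big(se^{t/K}-e^t\big)=(K-1)(s/K)^{K/(K-1)}.$$
Since $\frac12e^t-1\le\cosh t-1\le\frac12e^t$, we have $\frac12H(s)-s\le\Theta_K(s)\le\frac12H(s)+1$. So $\Theta_K(s)$ is comparable to $s^{K/(K-1)}$ for large $s$.

If condition (1) of Theorem \ref{main} holds, it holds for some $K>1$, and we may take $p=K/(K-1)$ and $d$ large. Conversely, given $p$ and $d$, choose $K>\max\{1,d\}$ with $K/(K-1)\le p$. Then $\Theta_K(s)$ is dominated by a multiple of $s^p\chi_{(d,\infty]}(s)$, so condition (1) holds.
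\end{proof}

\end{document}
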